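\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Filtering information beyond the minimum spanning tree with an optimal guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a filtering procedure which keeps the hierarchical tree of a similarity matrix, respects any prescribed bound on the genus, and comes with a guarantee on the information added to the minimum spanning tree.
For a system of $n$ elements it runs in polynomial time, and the weight of the added links is within a factor $n^{O(1/\log\log n)}$ of the largest possible.
The Planar Maximally Filtered Graph and its analogues of fixed genus can miss this optimum by a factor proportional to $n$.
We also prove that, under the Exponential Time Hypothesis, the new factor is optimal up to the constant in the exponent, for every fixed genus and already for correlation matrices.
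\end{abstract}

\maketitle

\section{Introduction}

Many complex systems are described by a matrix of similarities between their elements, such as the correlations between stock returns.
This matrix defines a complete weighted graph, which must be made sparse before its structure can be read.
The Minimum Spanning Tree (MST) \cite{Mantegna} is the sparsest subgraph that retains the single linkage hierarchical tree \cite{Gower}.
Tumminello, Aste, Di Matteo and Mantegna \cite{TADM} enlarged it by scanning the pairs in order of decreasing similarity and keeping a pair whenever the genus stays at most $k$.
They proved that the result contains the MST and has the same hierarchical tree.
The case $k=0$ is the Planar Maximally Filtered Graph (PMFG), which is now widely used \cite{Aste}.

The purpose of the larger graph is the information carried by the links outside the MST, and Ref.~\cite{TADM} does not compare this information with the best attainable.
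The known guarantees concern the total weight.
The greedy rule retains one third of the weight of the heaviest planar subgraph \cite{DFF}, but the MST alone already does so.
The algorithm of Ref.~\cite{CFKZ} reaches $1/3+1/72$, and the triangulated filter of Ref.~\cite{TMFG} is faster to build than the PMFG, but neither is required to contain the MST.
When the MST is prescribed and only the added links are counted, we know of no published guarantee better than the linear factor obtained by keeping the heaviest such link.
We shall see that in the worst case the PMFG does no better.

In this paper we determine how well the added weight can be approximated.
We construct a filter with the same hierarchical tree and the same genus constraint whose loss is $n^{O(1/\log\log n)}$, and hence smaller than any fixed power of $n$.
We then prove a matching lower bound under the Exponential Time Hypothesis (ETH) \cite{IP}.

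The method reduces filtering to the choice of a heavy set of parallel links between two rooted trees.
Two trees with matched leaves are known as a tanglegram. Their crossing numbers and planarity have been studied in Refs.~\cite{FKP,Buchin,CSW}.
The key idea here is to shrink the trees by a factor about $\sqrt{\log n}$ per round while losing only a constant factor of weight per round.
Three tools are adapted from earlier work: the partition of a tree into pieces with two boundary points \cite{Fred}, the greedy auction with rising prices \cite{DNS}, and the amplification of hardness by substitution \cite{KMR,HJWZ}.

\section{The filtering procedure}

\textbf{Hierarchical organization.}
Let $T$ be the MST, i.e.\ the spanning tree of largest total similarity.
For every threshold, the links of $T$ above it have the same connected components as the set of all pairs above it.
Hence every graph containing $T$ has the hierarchical tree of the whole system.
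For distinct similarities the converse also holds, because each link of $T$ is the only new pair at the threshold where it merges two components.
Keeping the hierarchical tree thus amounts to keeping $T$.

We call the pairs outside $T$ \emph{chords}.
Each chord $e$ has a rational weight $w(e)\ge0$, for instance its similarity, and $w(F)$ is the total weight of a set $F$ of chords.
Let $W_k$ be the largest $w(F)$ such that $T+F$ has orientable genus at most $k$.
Logarithms are in base 2 unless indicated.
We prove the following.

\textbf{Statement 1.}
{\it There are a constant $C$ and a deterministic algorithm which, given $T$, $w$ and $k\ge0$, finds a set $F$ such that $T+F$ has genus at most $k$ and}
\[
w(F)\ \ge\ W_k\,/\,n^{C/\log\log n}.
\]
{\it Its running time is bounded by a polynomial independent of $k$.}

The proof works for any spanning tree $T$. We may assume that $n$ is large and $k\le n^2$.\\

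\textbf{Construction algorithm.}
The algorithm has four steps, which are detailed below.

(1) The chords are divided into $O(\log^2n)$ classes. Within a class the problem separates into independent problems on two rooted trees.

(2) Each rooted tree is split recursively into fragments.

(3) A table of heavy sets of parallel chords between fragments is filled, from the smallest fragments upwards. Its last entry is the planar solution.

(4) For $k>0$ several sets of parallel chords are selected, with one handle for each.

For $k=0$ one may afterwards add links greedily until there are $3(n-2)$, and return the PMFG instead if it is heavier.
The output is then never lighter than the PMFG.\\

\textbf{Bands and stars.}
For each chord $uv$ attach two new leaves to $u$ and $v$, and let the chord join these leaves. No genus is changed.
A cyclic order of the edges at every vertex turns the tree into a disc, with the chord ends on its boundary circle.
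Attach an untwisted strip for each chord of $F$ and cap each boundary curve with a face.
With $\varphi$ faces, the resulting surface has genus $g$ given by
\begin{equation}\label{euler}
1-|F|+\varphi=2-2g .
\end{equation}
The genus of $T+F$ is the least $g$ obtained in this way, and $g=0$ exactly when no two chords interleave on the circle \cite{MT}.
A \emph{band} is a set of chords whose ends fill two disjoint arcs, in opposite orders, with no other end in these arcs.
The next fact is standard.

\textbf{Statement 2.}
{\it In an embedding of genus $g$, the set $F$ has a subset $F_0$ of pairwise non-interleaving chords whose deletion leaves at most $\max(0,6g-3)$ bands. Conversely, $t$ bands have genus at most $t$. In particular $W_k\le(6k+1)W_0$.}

\emph{Proof.}
As long as some chord has its two ends consecutive, move it to $F_0$.
It interleaves with no chord still present.
Afterwards no face is bounded by a single chord.
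While some face is bounded by just two chords, delete one of them and merge its band with that of the other.
This leaves the lengths of the remaining faces unchanged.
If $m\ge1$ chords survive, then $3\varphi\le2m$, and Eq.~(\ref{euler}) gives $m\le6g-3$.

Conversely, $t$ chords have genus at most $t/2$ by Eq.~(\ref{euler}), and widening a chord into a band adds one face for each new chord.
The last claim follows because $F_0$ and each band are planar together with $T$. $\square$

\textbf{Statement 3.}
{\it A weighted bipartite planar multigraph has a subgraph, with at least $1/6$ of the weight, in which all vertices of one of the two sides have at most one neighbour.}

\emph{Proof.}
Merge parallel edges.
Every subgraph has a vertex of degree at most 3, so the edges can be oriented with out-degrees at most 3.
Number the outgoing edges at each vertex.
Classify the edges by their number and by the side of their tail, and take the heaviest of the six classes. $\square$\\

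\textbf{Reduction to two trees.}
Remove a centroid of the original tree $T$, then a centroid of each remaining component, and so on.
This gives at most $1+\log n$ levels of subtrees, which we call \emph{pieces}. The pieces of one level are disjoint.

For a chord $uv$, let $P$ be the last piece containing both $u$ and $v$, and let $c$ be its centroid.
A \emph{branch} of $P$ is a component of $P-c$ with its new leaves, or a new leaf attached to $c$.
The chord joins two different branches.
Number the branches in binary, and label the chord by the level of $P$ and the first digit in which its two branches differ.
There are $O(\log^2n)$ labels.
The algorithm tries each of them, so at the cost of this factor we may assume that all chords have the same label.

The genus of a graph is the sum of the genera of its blocks \cite{BHKY}.
The genus of $T+F$ is therefore the sum of the genera in the pieces of the chosen level.
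It suffices to approximate the optimum for each piece and each genus bound $g\le k$.
The usual knapsack dynamic program then distributes the $k$ handles among the pieces with no further loss.

Fix a piece $P$.
Let $A$ be the tree, rooted at $c$, formed by the branches whose chosen digit is 0, and let $B$ be formed by the others.
Discard the subtrees containing no chord end.
Each chord now corresponds to one leaf of $A$ and one leaf of $B$, and each tree has at most $N=n^2$ vertices.

A \emph{layout} of a rooted tree orders the children of every vertex, and hence the leaves.
A sequence of distinct chords \emph{fits} the tree if it appears in that order in some layout.

\textbf{Statement 4.}
{\it If a sequence $F$ fits $A$ and $B$, then $P+F$ is planar. If $P+F$ is planar, then a subset of $F$ of weight at least $w(F)/6$ can be ordered so as to fit $A$ and $B$.}

\emph{Proof.}
For the first claim, place the layout of $A$ and the mirror image of the layout of $B$ one after the other around $c$.
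The chords form a single band.

For the second, delete $c$ and contract every branch.
By Statement 3 we may keep $1/6$ of the weight so that, say, each branch of $B$ is joined to at most one branch of $A$.
In a planar embedding a branch of $A$ occupies an arc of the circle.
The other ends of its chords occur in the opposite order along the complementary arc, and that arc determines a layout of $B$.
These chords thus form a sequence fitting both trees.
Different sequences use different branches, so their concatenation also fits both trees. $\square$\\

\textbf{Fragments and words.}
Put $b=\lceil\sqrt{\log N}\rceil$ and $h=\lceil\log_bN\rceil$.
In either tree let $D(x)$ consist of $x$ and its descendants.
A \emph{fragment} with top $x$ is either $D(x)$, which is called \emph{closed}, or $D(x)\setminus D(y)$ for a proper descendant $y$ of $x$, which is called \emph{open} with \emph{hole} $y$.

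A fragment $X$ with $m\ge2$ vertices is split as follows.
Repeatedly choose a lowest vertex whose remaining subtree in $X$ has more than $\max(1,m/b)$ vertices, and cut that subtree off.
At most $b$ vertices are chosen.
Add the top of $X$ and the parent of its hole, if any, and close the set under lowest common ancestors.
The resulting set $S$ has $O(b)$ vertices and contains no leaf of the tree.

Every component of $X-S$ has at most $\max(1,m/b)$ vertices and hangs from a vertex of $S$.
It has at most one child in $S$, since otherwise it would contain a lowest common ancestor of two vertices of $S$.
Hence it is a fragment, and only $O(b)$ components are open.
The \emph{bush} at $s\in S$ consists of $s$ and the closed components hanging from it, which are its \emph{items}.
We denote this bush by $s$ as well.
The \emph{parts} of $X$ are its bushes and its open components.

Start from the whole tree and split every component again, down to single vertices.
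This gives a hierarchy of at most $2N$ \emph{nodes}.
The children of a fragment are its parts, and the children of a bush are its items.
A fragment $X$ has \emph{rank} $r(X)=2\lceil\log_b|X|\rceil$, and its bushes have rank $r(X)-1$.
Ranks lie between $0$ and $2h$ and strictly decrease from parent to child.

A sequence fits the signed fragment $X^+$ (respectively $X^-$) if its chords end in $X$ and some layout shows them in order, all to the left (right) of the hole.
For a closed fragment the last condition is void and the sign is immaterial.
A sequence fits a bush if it is a concatenation of sequences fitting distinct items.
Reversing a sequence exchanges the two signs and preserves fitting a bush.

A \emph{letter} is a signed fragment or a bush.
A sequence fits a string of letters $Z_1\cdots Z_\ell$ if it can be written as $F_1\cdots F_\ell$, where each $F_i$ is empty or fits $Z_i$, and no item is used by two of the $F_i$.
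In all these cases, subsequences of a fitting sequence also fit.

The \emph{skeleton} of $X$ is the tree on $S$, together with the hole $y$ if there is one, in which each vertex is joined to its nearest ancestor in $S$.
Every open component lies on an edge of the skeleton.
Choose a layout of the skeleton and a sign for each open component, and walk around the skeleton from its top.
Write the bush $s$ at every visit to $s$.
Write a component with sign $+$ when descending its edge, and a component with sign $-$ when ascending it.
For closed $X$ the resulting string is an \emph{expansion} of $X$.
For open $X$, the portion before the visit to $y$ is an expansion of $X^+$, and the portion after it is an expansion of $X^-$.

\textbf{Statement 5.}
{\it Let $\sigma$ be a sign.
(a) A sequence fitting an expansion of $X^\sigma$ fits $X^\sigma$.
(b) A sequence fitting $X^\sigma$ has a subsequence of at least half its weight fitting some expansion.
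(c) Some expansion of $X^\sigma$ contains every part of $X$.}

\emph{Proof.}
A layout of $X$ and its hole consists of a layout of the skeleton, a layout of each component, and an ordered placement of the items of each $s$ in the gaps before, between and after its skeleton children.
The leaves then appear in the order of the walk.
Each open component contributes one stretch of leaves on the way down and one on the way up.

For (a), choose the layouts and placements which witness the fit.
For (b), keep the heavier of the two stretches in each open component.
For (c) with $\sigma=+$, give all components the sign $+$ and make the path to the hole rightmost. The case $\sigma=-$ is the mirror image. $\square$

A \emph{word} is a single letter or a nonempty subsequence of an expansion.
Its rank is the largest rank of its letters.
Words have length $O(b)$, and there are $Nb^{O(b)}$ of them.
Only bushes can be repeated in a word.
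Since words come from walks around trees, two distinct letters never alternate as $Z\cdots Z'\cdots Z\cdots Z'$.

The \emph{units} of a bush are its items, and the only unit of a fragment is the fragment itself.
The units of a word are those of its letters.
Two nodes of different trees \emph{meet} in a sequence if one of its chords has an end in each.

\textbf{Statement 6.}
{\it Let $F$ fit a word of $A$ and a word of $B$. Regard each word either as the set of its distinct letters or as the set of its units. Then $F$ has a subsequence, of weight at least $w(F)/6$, in which every member of one of the two sets meets at most one member of the other.}

\emph{Proof.}
Place the chords as points on a line, in the order of $F$.
Letters do not alternate, and the chords of a unit are consecutive.
Hence the members of the first set can be drawn above the line and joined to their points without crossings.
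The second set can be drawn below it.
Statement 3 applies to the resulting planar multigraph. $\square$\\

\textbf{Auctions.}
A bush may have very many items, so their allocation cannot be enumerated. We use prices instead.

Let the \emph{goods} be disjoint sets of chords with prices $p\ge0$, and consider only chords lying in goods.
Write $p(F)$ for the total price of the goods used by $F$, and call $w(F)-p(F)$ the \emph{surplus} of $F$.
There are $t$ \emph{bidders} with fees $f_i\ge0$.
When shown a system of prices, bidder $i$ returns a sequence $F_i$.

The \emph{auction} starts with current prices $q=p$ and asks each bidder once, in turn.
From the answer $F_i$ it removes the chords of every good in which they weigh no more than the current price.
Let $\gamma_i\ge0$ be the surplus of what remains.
If $\gamma_i\ge2f_i$, the bid is accepted.
The bidder then takes its goods from their previous holders, who lose their chords in those goods.
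The price of each such good becomes the weight of the chords of $F_i$ in it.

Let $F'_i$ be the sequence which bidder $i$ holds at the end, and $F'=\bigcup_iF'_i$.
No good is used by two of the $F'_i$.
For a family indexed by the bidders, let $f(\cdot)$ be the sum of the fees of its nonempty members.

\textbf{Statement 7.}
{\it Let $F_1^*,\dots,F_t^*$ use pairwise disjoint sets of goods, and let $F^*$ be their union. Suppose that for all prices $q\ge0$ bidder $i$ obtains surplus at least $\beta w(F_i^*)-q(F_i^*)$. Then}
\[
w(F')-p(F')-f(F')\ge\tfrac\beta4 w(F^*)-p(F^*)-f(F^*).
\]

\emph{Proof.}
Let $\Gamma$ be the sum of the accepted $\gamma_i$.
Prices never fall, and their total rise is $\Gamma$.
The final price of a held good is the weight of $F'$ in it, so $w(F')-p(F')=\Gamma$.
Also $f(F')\le\Gamma/2$, so the left side is at least $\Gamma/2$.

With $q$ the final prices, $\gamma_i\ge\beta w(F_i^*)-q(F_i^*)$ for every $i$, and a rejected bid has $\gamma_i<2f_i$.
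Summing over the nonempty $F_i^*$ gives
\[
\Gamma+2f(F^*)\ge\beta w(F^*)-q(F^*).
\]
Since $q(F^*)\le p(F^*)+\Gamma$, the claim follows. $\square$

Below, fees are zero unless stated otherwise.\\

\textbf{The recursion.}
We define a table $\Phi$ and a procedure $\Psi$ together.

The entry $\Phi(X^\sigma,\omega)$ is a sequence fitting the signed fragment $X^\sigma$ of one tree and the word $\omega$ of the other.

The call $\Psi(Z,s,p)$ receives a letter $Z$ of one tree, a bush $s$ of the other, and prices $p$ on the items of $s$.
It returns a sequence fitting $Z$ and $s$.
We define it for the sign $+$, and reverse the answer for the sign $-$.

A \emph{schedule} for an ordered pair of words $(\chi,\omega)$ is a list of \emph{slots} $(Z_1,\omega_1),\dots,(Z_t,\omega_t)$ with two properties.

(i) The string $Z_1\cdots Z_t$ is obtained from $\chi$ by deleting letters and repeating bushes in place.

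(ii) The $\omega_i$ are words, $\omega_1\cdots\omega_t$ is a subsequence of $\omega$, and no letter occurs in two different $\omega_i$.

There are $b^{O(b)}$ schedules for each pair of words.
If each $F_i$ fits $Z_i$ and $\omega_i$, and no unit of $\chi$ is used twice, then $F_1\cdots F_t$ fits $\chi$ and $\omega$.
Thus an auction with the slots as bidders and the units of $\chi$ as goods yields a sequence fitting both words.
The \emph{simple bid} of a slot $(Z_i,\omega_i)$ is the sequence of largest surplus among the empty sequence and the entries $\Phi(Y,\omega_i)$, where $Y$ ranges over the units of $Z_i$.

\emph{Definition of $\Phi(X^\sigma,\omega)$.}
If $X$ is a single vertex, at most one chord is available and we take an optimal answer.
Otherwise consider every expansion $\chi$ of $X^\sigma$, and every schedule for $(\chi,\omega)$ or for $(\omega,\chi)$.
Run its auction from zero prices.
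Each slot makes its simple bid, except that if $Z_i$ is a bush and $\omega_i$ is one letter, it bids $\Psi(\omega_i,Z_i,q)$ whenever this has larger surplus.
Keep the heaviest result.

\emph{Definition of $\Psi(Z,s,p)$.}
If $Z$ is a one-vertex fragment, maximize the surplus directly.
Otherwise run the following auctions and return the result of largest surplus.

(D) The goods are the items of $s$, with initial prices $p$.
Each child $Z'$ of $Z$ is a bidder and bids $\Psi(Z',s,q)$.
If $Z$ is a bush, concatenate the results in any order.
If $Z$ is a fragment, place each result at one occurrence of its part in an expansion given by Statement 5(c), reversing it if its sign there is $-$.

(S) If $Z$ is a fragment, consider every expansion $\chi$ of $Z$ and every schedule for $(s,\chi)$.
Run its auction from prices $p$, with simple bids only.

(X) If $Z$ is a bush, exchange the roles of the two bushes.
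The goods are the items of $Z$, with initial prices zero.
Each item $Y$ of $s$ is a bidder with fee $p(Y)$ and bids $\Psi(Y,Z,q)$.
Concatenate the results.

All outputs fit as required, by Statement 5(a) and because no good is used twice.
Each definition refers only to entries and calls whose two arguments have a smaller sum of ranks.

\textbf{Statement 8.}
{\it Put $\lambda=1/288$, let $R$ be the sum of the ranks of the two arguments, and let $F^*$ be any sequence fitting both of them. Then}
\begin{equation}\label{phi}
w\big(\Phi(X^\sigma,\omega)\big)\ge\lambda^{R}w(F^*),
\end{equation}
{\it and $F=\Psi(Z,s,p)$ satisfies}
\begin{equation}\label{psi}
w(F)-p(F)\ge\lambda^{R}w(F^*)-p(F^*).
\end{equation}

\emph{Proof.}
We use induction on $R$.
The one-vertex cases are exact.
In every other case we pass to a subsequence of $F^*$, which cannot increase its price, and apply Statement 7 with $\beta=\lambda^{R-1}$.

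We begin with Eq.~(\ref{phi}).
Losing a factor 2, assume that $F^*$ fits an expansion $\chi$ of $X^\sigma$.
Apply Statement 6 to the letters of $\chi$ and $\omega$.
Since schedules are tried in both directions, we may assume that every letter of $\omega$ meets at most one letter of $\chi$.
Apply Statement 6 again, now to the units of $\chi$ and the letters of $\omega$.
Two cases are possible.

(i) Every letter of $\omega$ meets at most one unit of $\chi$.
Write $F^*=F_1^*\cdots F_t^*$ according to the units of $\chi$.
Let $Z_i$ be the letter containing the $i$-th unit, and let $\omega_i$ consist of the positions of $\omega$ used by $F_i^*$.
These slots form a schedule.
By induction their simple bids satisfy the hypothesis of Statement 7.

(ii) Every unit of $\chi$ meets at most one letter of $\omega$.
For each letter $\omega_i$ of $\omega$ that is used, let $F_i^*$ be the subsequence of all chords ending in it.
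These chords end in a single letter $Z_i$ of $\chi$, so $F_i^*$ fits $Z_i$ and $\omega_i$.
Order the slots $(Z_i,\omega_i)$ by their first chords.
The positions of these chords increase strictly in $\omega$ and weakly in $\chi$.
A fragment of $\chi$ is a unit, and so occurs in at most one slot.
The slots therefore form a schedule, and the $F_i^*$ use disjoint sets of goods.
The hypothesis of Statement 7 follows by induction, from Eq.~(\ref{phi}) if $Z_i$ is a fragment and from Eq.~(\ref{psi}) if it is a bush.

In both cases the total loss is at most $2\cdot6\cdot6\cdot4=288$, which proves Eq.~(\ref{phi}).

We turn to Eq.~(\ref{psi}).
If $Z$ is a fragment, first pass to an expansion $\chi$.
Apply Statement 6 to the items of $s$ on one side, and on the other to the letters of $\chi$, or to the items of $Z$ if $Z$ is a bush.
Three cases are possible.

(i) Every item of $s$ meets at most one child of $Z$.
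The subsequences of $F^*$ in the different children then use disjoint sets of items of $s$.
Each of them, reversed if necessary, is a competitor for the corresponding bidder of (D).

(ii) $Z$ is a fragment and each of its parts meets at most one item of $s$.
Cutting $F^*$ according to the items of $s$ gives a schedule for $(s,\chi)$, as in the first case above, and (S) applies.

(iii) $Z$ is a bush and each of its items meets at most one item of $s$.
The subsequences of $F^*$ in the different items of $s$ then use disjoint sets of items of $Z$, and (X) applies.
The fees charged there are exactly the prices of the items of $s$ that are used.

In each case the loss is at most $2\cdot6\cdot4<288$. $\square$

We now bound the running time.
Each recursive call of $\Psi$ replaces one of its two nodes by a child, and each such replacement is called at most once by the parent call.
Within one execution, a nested call is therefore determined by its pair of nodes and by the list saying in which tree each descent took place.
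This list has length at most $4h$.
Hence one execution makes $O(N^2\,2^{4h})=N^{O(1)}$ calls.

Apart from recursion, every call and every table entry requires $b^{O(b)}N^{O(1)}$ operations, and the table has $N^2b^{O(b)}$ entries.
All prices are sums of input weights.
Since $b^{O(b)}=N^{o(1)}$, the total time is polynomial.

Put
\[
\alpha=\lambda^{4h}=n^{-O(1/\log\log n)} .
\]
By Statements 4 and 8, the entry $\Phi(A,B)$ is planar and has at least $\alpha/6$ of the optimal planar weight in the piece.
This proves Statement 1 for $k=0$.\\

\textbf{Higher genus.}
Fix $g\ge1$ and an embedding of $P+F^*$ of genus at most $g$.
The set $F_0$ of Statement 2 is planar and is approximated as above.
It remains to approximate $F^*\setminus F_0$.

Fix a depth in the hierarchy of $A$ and a depth in that of $B$.
Distinct parts at one depth are disjoint.
A \emph{packing} is a family of at most $g$ sequences, each fitting a signed part of $A$ and a signed part of $B$ at these depths, such that no unit of either tree is used by two sequences.

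Every packing has genus at most $g$.
Indeed, two sequences can share a part only if it is a bush, and then they use different items.
So each tree has a layout in which every sequence appears consecutively and in order.
Mirroring the layout of $B$ turns the sequences into at most $g$ bands, and Statement 2 applies.

\textbf{Statement 9.}
{\it For some pair of depths there is a packing of weight $\Omega\big(w(F^*\setminus F_0)/(b^2h^4)\big)$, or else a planar set of at least this weight.}

\emph{Proof.}
Cut the circle at $c$.
This gives layouts of $A$ and $B$, and we mirror the latter.
The cut splits at most one band in two.
Split each band once more, according to which of its two arcs contains the end in $A$.
We obtain at most $12g$ sequences, each consecutive and in the same order in both layouts.
Retain the $g$ heaviest nonempty ones, or all if there are fewer, and ignore all other chords.
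If only one is retained, it is planar and we are done.

The leaves of a fragment form one \emph{stretch} of the layout if it is closed, and two if it is open, one on each side of the hole.
Let $K$ be a retained sequence and $e\in K$.
In the hierarchy of $A$, take the largest fragment whose stretch through $e$ contains no retained chord outside $K$.
It exists because the leaf of $e$ is a fragment, and it is not the whole tree.
It is therefore a unit of some part $Z(e)$ of the next larger fragment.

The stretch of that larger fragment through $e$ contains a retained chord outside $K$, so it contains the first or the last chord of $K$.
At most $2(h+1)$ fragments contain one of these two chords.
Thus $Z(e)$ takes $O(bh)$ values as $e$ ranges over $K$.
The same holds for the part $Z'(e)$ defined in $B$.

Losing a factor $O(b^2h^2)$, pass to a subsequence of each $K$ on which $Z(e)$ and $Z'(e)$ are constant, as are the sides of their holes on which $e$ lies.
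Losing a further factor $O(h^2)$, keep only sequences with a common pair of depths and a common pair of sides.
Each sequence now fits its two signed parts.
Each unit that it uses has no chord of another sequence in the relevant stretch, so no unit is used twice. $\square$

The algorithm tries every pair of depths and builds a packing in $g$ rounds, starting from the empty one.
In each round, the price $p$ of a unit of either tree is the weight of the current chords in it, and $p(F)$ counts the units used in both trees.
For every pair of signed parts $Z,Z'$ we compute a sequence $F$ fitting both, with
\begin{equation}\label{two}
w(F)-p(F)\ge\tfrac{\alpha}{24}w(K)-p(K)
\end{equation}
for every $K$ fitting both.
We take the best of the empty sequence and the following candidates.

(i) If both parts are fragments, use $\Phi(Z,Z')$.

(ii) If exactly one is a bush, say $Z'$, use $\Psi(Z,Z',p)$.

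(iii) If both are bushes, run the auction (X) in both directions.
The goods now start at their prices $p$, and each bidding item has its price as its fee.

Inequality (\ref{two}) follows from Statement 8 in the first two cases, and from Statements 6, 7 and 8 in the third.
Choose the sequence of largest surplus, delete the current chords in the units it uses, and add it to the packing.
The weight of the packing grows by at least this surplus, which is nonnegative.

Let $W$ be the final weight, and let $W^*$ be the weight of any packing at the same depths.
In every round the prices sum to at most $2W$.
Summing Eq.~(\ref{two}) over the at most $g$ sequences of that packing shows that each round gains at least $(\alpha W^*/24-2W)/g$.
Hence $W\ge\alpha W^*/72$.

For each piece and each $g$ we keep the heaviest of these packings and the planar solution.
Including the choice of the label, the total loss is
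\[
O\big(b^2h^4\log^2n\big)/\alpha=n^{O(1/\log\log n)} .
\]
This completes the proof of Statement 1. $\square$\\

\textbf{An illustrative example.}
Take five elements, including $u$ and $v$, and their nine pairs other than $uv$.
Attach a path $u_1\cdots u_m$ to $u$ and a path $v_1\cdots v_m$ to $v$, so that $n=2m+5$.
Let $T$ consist of these paths and a spanning tree of the nine pairs.
Put $\theta=1/(3n)$.
Assign correlation $3\theta$ to the links of $T$, $2\theta$ to the other five of the nine pairs, $\theta$ to each pair $u_iv_i$, and zero to all other pairs.
With unit diagonal this matrix is strictly diagonally dominant, so it is a positive definite correlation matrix.
The weight of a chord is its correlation.

The PMFG accepts the five chords of weight $2\theta$.
It then rejects every $u_iv_i$, because each would complete a subdivision of $K_5$.
Its added weight is $10\theta$.
On the other hand, $T$ with all the chords $u_iv_i$ is planar, so $W_0\ge m\theta$.
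The loss is at least $(n-5)/20$.

For genus $k$, attach in addition $k$ disjoint copies of $K_5$ by links of $T$.
In each copy put correlation $3\theta$ on a spanning tree and $2\theta$ on the other six pairs.
The greedy rule spends its $k$ handles on these copies and again rejects every $u_iv_i$.
It adds only $(12k+10)\theta$, so its loss is linear in $n$ for every fixed $k$.

\section{A limit for correlation based filters}

\textbf{Optimality of the guarantee.}
ETH asserts that, for some $\varepsilon>0$, 3-SAT on $\nu$ variables cannot be solved in time $2^{\varepsilon\nu}$ \cite{IP}.
We prove that it rules out any substantial improvement of Statement 1.

\textbf{Statement 10.}
{\it There is a constant $c_0>0$ such that, under ETH, for no fixed $k$ can a polynomial time algorithm always find $F$ with $T+F$ of genus at most $k$ and $w(F)\ge W_k/n^{c_0/\log\log n}$. If $\mathrm P\ne\mathrm{NP}$, no constant factor can be guaranteed. Both claims hold when the similarities form a positive definite correlation matrix with nonnegative entries and $w$ is the correlation.}

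The proof creates a constant gap and then amplifies it.\\

\textbf{A constant gap.}
For a graph $J=(V,E)$, consider the travelling salesman problem with distance 1 on $E$ and distance 2 elsewhere \cite{PY}.
We use the following result of Karpinski and Schmied (Ref.~\cite{KS}, Theorem 1, in the gap form established in its proof).
There are $\delta>0$ and a polynomial time reduction from 3-SAT to pairs $(J,a)$, with $J$ of maximum degree 3, such that the shortest tour has length at most $a$ if the formula is satisfiable, and at least $a+\delta|V|$ otherwise.

Let $\mu$ be the largest number of edges in a union of vertex-disjoint paths of $J$.
The shortest tour has length $2|V|-\mu$, or one less if $J$ is Hamiltonian.

Introduce a chord for each incidence $(v,e)$ of a vertex with an edge.
Let $A$ be the tree of depth two which groups the chords by $v$, and let $B$ group them by $e$.
The largest length of a sequence fitting both trees is
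\[
U=|E|+\mu .
\]
Indeed, if both incidences of an edge occur in such a sequence, they are adjacent and lie at the junction of two consecutive vertex groups.
These edges therefore form disjoint paths, and every other edge contributes at most one chord.
Conversely, list the vertices along an optimal system of paths.
Put both incidences of each path edge at the corresponding junction, and one incidence of every other edge inside its vertex group.

We have $U\le5|V|/2$, and instances of bounded size can be solved directly.
The reduction thus provides a number $u>0$ such that $U\ge u$ for satisfiable formulas and $U\le u/(1+\eta)$ for the others, where $\eta>0$ is a constant.\\

\textbf{Amplification.}
Let $A_1=A$, and obtain $A_d$ from $A$ by replacing each leaf with a copy of $A_{d-1}$.
Define $B_d$ in the same way.
The leaves of both trees are indexed by $d$-tuples of incidences, and we match leaves with equal indices.

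In a sequence fitting $A_d$ and $B_d$, the tuples with the same first coordinate are consecutive.
The resulting order of first coordinates fits $A$ and $B$, and each group fits $A_{d-1}$ and $B_{d-1}$.
Conversely, any such choices can be combined.
The largest length of a fitting sequence is therefore $U^d$.

Let $T$ consist of $A_d$, $B_d$ and a link joining their roots, and let $n$ be its number of vertices.
Assign correlation $1/(2n)$ to the links of $T$, $1/(4n)$ to the matched pairs of leaves, and zero to all other pairs.
With unit diagonal the matrix is strictly diagonally dominant, hence positive definite, and its unique MST is $T$.

On the circle around $T$, the leaves of $A_d$ and those of $B_d$ occupy complementary arcs.
A set of matched pairs is free of interleaving exactly when it appears in opposite orders on these arcs.
Hence
\[
W_0=U^d/(4n).
\]
By Statement 2, an algorithm for genus $k$ with loss $\Lambda$ returns a weight between $W_0/\Lambda$ and $(6k+1)W_0$.
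It therefore decides satisfiability whenever
\begin{equation}\label{gap}
(6k+1)\Lambda<(1+\eta)^d .
\end{equation}
For constant $\Lambda$ a constant $d$ suffices, and the construction takes polynomial time.
This proves the second claim.

For the first claim, let the formula have $\nu$ variables and let $m=2|E|\le\nu^{O(1)}$.
Choose $d=\lfloor\sqrt\nu/\log(3m)\rfloor$.
Since $m^d\le n\le2(3m)^d$, we have $\log n=\Theta(\sqrt\nu)$ and $d=\Omega(\log n/\log\log n)$.
Thus $(1+\eta)^d\ge n^{2c_0/\log\log n}$ for a constant $c_0>0$ independent of $k$.
For $\Lambda=n^{c_0/\log\log n}$ and large $\nu$, inequality (\ref{gap}) holds.
A polynomial time algorithm would then solve 3-SAT in time $2^{O(\sqrt\nu)}$, contrary to ETH. $\square$\\

\textbf{Conclusions}\\
Among the graphs of genus at most $k$ which contain the MST, one can find in polynomial time a graph whose added weight is within $n^{O(1/\log\log n)}$ of the optimum.
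The greedy rule can lose a linear factor, and under ETH no efficient rule improves on the new factor beyond the constant in its exponent.
The same two bounds hold for the largest planar subtanglegram of two trees of arbitrary degrees, which is the problem treated in Statement 8 and in the amplification.

These are asymptotic worst-case results.
The constants in our analysis are large, and we have not tested the procedure on empirical data.
We therefore make no claim about the size of the gain over the PMFG for systems of practical size.

\begin{thebibliography}{99}
\bibitem{Mantegna} R. N. Mantegna, Eur. Phys. J. B \textbf{11}, 193 (1999).
\bibitem{Gower} J. C. Gower and G. J. S. Ross, Appl. Statist. \textbf{18}, 54 (1969).
\bibitem{TADM} M. Tumminello, T. Aste, T. Di Matteo and R. N. Mantegna, Proc. Natl. Acad. Sci. USA \textbf{102}, 10421 (2005).
\bibitem{Aste} T. Aste, arXiv:2505.03812 (2025).
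\bibitem{DFF} M. E. Dyer, L. R. Foulds and A. M. Frieze, Eur. J. Oper. Res. \textbf{20}, 102 (1985).
\bibitem{CFKZ} G. C\u{a}linescu, C. G. Fernandes, H. Karloff and A. Zelikovsky, Algorithmica \textbf{36}, 179 (2003).
\bibitem{TMFG} G. Previde Massara, T. Di Matteo and T. Aste, J. Complex Netw. \textbf{5}, 161 (2017).
\bibitem{IP} R. Impagliazzo and R. Paturi, J. Comput. Syst. Sci. \textbf{62}, 367 (2001).
\bibitem{FKP} H. Fernau, M. Kaufmann and M. Poths, J. Comput. Syst. Sci. \textbf{76}, 593 (2010).
\bibitem{Buchin} K. Buchin, M. Buchin, J. Byrka, M. N\"ollenburg, Y. Okamoto, R. I. Silveira and A. Wolff, Algorithmica \textbf{62}, 309 (2012).
\bibitem{CSW} \'E. Czabarka, L. A. Sz\'ekely and S. Wagner, arXiv:1708.00309 (2017).
\bibitem{Fred} G. N. Frederickson, SIAM J. Comput. \textbf{14}, 781 (1985).
\bibitem{DNS} S. Dobzinski, N. Nisan and M. Schapira, Math. Oper. Res. \textbf{35}, 1 (2010).
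\bibitem{KMR} D. Karger, R. Motwani and G. D. S. Ramkumar, Algorithmica \textbf{18}, 82 (1997).
\bibitem{HJWZ} J. Hein, T. Jiang, L. Wang and K. Zhang, Discrete Appl. Math. \textbf{71}, 153 (1996).
\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces} (Johns Hopkins University Press, Baltimore, 2001).
\bibitem{BHKY} J. Battle, F. Harary, Y. Kodama and J. W. T. Youngs, Bull. Amer. Math. Soc. \textbf{68}, 565 (1962).
\bibitem{PY} C. H. Papadimitriou and M. Yannakakis, Math. Oper. Res. \textbf{18}, 1 (1993).
\bibitem{KS} M. Karpinski and R. Schmied, RAIRO Oper. Res. \textbf{49}, 651 (2015); arXiv:1304.6800.
\end{thebibliography}

\end{document}
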